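\documentclass[aps,a4paper,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\mubar}{\bar\mu}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ord}{{\cal O}}

\begin{document}

\title{Electroweak phase diagram at large lepton flavor densities:\\ a first order transition at the physical Higgs mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the electroweak transition in the minimal standard model for three independent leptonic chemical potentials of up to several times $\pi T$. The Higgs chemical potential is of order $gT$ everywhere on the transition surface. This allows a reduction to the $3$-dimensional gauge--Higgs theory, which we carry out to next-to-leading order. For equal chemical potentials, and for any flavor composition near the electroweak scale, the transition at $m_H=125$ GeV is a crossover. For large chemical potentials of opposite signs it becomes first order, at temperatures of about $10^7$ GeV and above. The equilibrium phase diagram of the standard model with its measured parameters thus contains a first order surface bounded by critical endpoints.
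\end{abstract}

\maketitle

\section{Introduction}

In the absence of magnetic fields, an equilibrium state of the minimal standard model is specified by the temperature $T$ and three chemical potentials $\mu_i$, conjugate to $L_i-B/3$. The axis $\mu_i=0$ is well understood. Dimensional reduction \cite{Generic} and lattice simulations \cite{ewphdg,U1,univ} show that a first order transition requires $m_H\lesssim72$ GeV. At the measured Higgs mass there is a crossover near $160$ GeV \cite{DR}. The purpose of this paper is to find out whether a true transition occurs elsewhere in the $(T,\mu_i)$ space.

It has long been known from perturbation theory that a lepton density favors the Higgs phase, can prevent symmetry restoration, and can induce a $W^\pm$ condensate \cite{Linde,Kapusta,BRS}. The order of the transition was settled nonperturbatively by Gynther \cite{Gynther} for small chemical potentials, $\mu/(\pi T)\lesssim g^{3/2}$. He found that neutrality with respect to the gauge charges increases the effective scalar self-coupling. Evaluating the phase diagram for equal $\mu_i$, he concluded that a finite density weakens the transition and cannot make it first order at a physical Higgs mass.

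Two recent papers develop the same effective theory further. Benso et al.\ \cite{Benso} compute the pressure through the crossover for $\mu\ll T$. Mukaida, Tsuji and Watanabe \cite{MTW} study vacuum stability in warm inflation with a one-loop free energy at fixed charges. They use running couplings and an expansion for chemical potentials small compared with $\pi T$. We know of no determination of the order of the transition for $\mu_i\gtrsim\pi T$.

We show that the conclusion of Ref.~\cite{Gynther} is reversed in that region. Chemical potentials can move the transition to very high temperatures, where the running self-coupling $\lambda$ is small. That this running favors a first order transition at a high scale has been used in extensions of the standard model \cite{HW}. For equal $\mu_i$ it does not help, because the self-coupling induced by neutrality is too large. The induced coupling is, however, inversely proportional to the charge susceptibilities of the plasma. Lepton densities of opposite signs increase these susceptibilities while their hypercharges nearly cancel, and so they remove the obstacle.

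Our calculation takes the integration over the nonzero Matsubara modes from Refs.~\cite{Generic,Gynther}. We add three things: an argument that the final reduction step holds on the transition surface at $\mu_i\sim\pi T$, the one-loop self-coupling in this regime, and the resulting phase diagram. All numbers follow by inserting published couplings and lattice results into closed formulas.

Section \ref{sec2} contains the construction of the effective theories, section \ref{sec3} the phase diagram, and section \ref{sec4} a discussion of the results and their limits. The one-loop matching is derived in Appendix \ref{app}.

\section{Dimensional reduction at large chemical potentials}
\label{sec2}

\subsection{The fundamental theory}

The Higgs potential is $-\nu^2\Phi^\dagger\Phi+\lambda(\Phi^\dagger\Phi)^2$, and $D_\mu\Phi=(\partial_\mu+\frac i2gA^a_\mu\tau^a+\frac i2g'B_\mu)\Phi$. Of the Yukawa couplings we keep that of the top quark, $g_t$. The partition function is
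\begin{equation}
{\cal Z}={\rm Tr}\,\exp\Big[-\Big(H-\sum_i\mu_i(L_i-B/3)\Big)\Big/T\Big],
\end{equation}
so that $\mu_B=-\frac13\sum_i\mu_i$. Our power counting is
\begin{equation}
g'^2\sim g_s^2\sim g_t^2\sim\lambda\sim g^2,\qquad \nu^2\lesssim g^2T^2,\qquad \mu_i/(\pi T)=\Ord(1).
\end{equation}

Neutrality is enforced by a constant imaginary background of $B_0$, which acts as a hypercharge chemical potential \cite{Kapusta,KS}. We shift $g'B_0\to g'B_0+2ih$ before integrating out any field. Then $h$ is the chemical potential of the Higgs doublet. With $q=(\mu_B+h)/3$ and $l_i=\mu_i-h$, the fermion multiplets have the chemical potentials
\begin{equation}
\mu_{q_L}=q,\quad \mu_{u_R}=q+h,\quad \mu_{d_R}=q-h,\quad \mu_{l_{L,i}}=l_i,\quad \mu_{e_{R,i}}=l_i-h,
\label{species}
\end{equation}
and $9q+\sum_il_i=0$.

The coefficient of each Chern--Simons term is proportional to the sum of the fermion chemical potentials, weighted by chirality and squared charge \cite{Redlich}. These sums are proportional to $9q+\sum_il_i$ for SU(2) and to $2q-(q+h)-(q-h)$ for SU(3). For U(1) the sum is
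\begin{equation}
3\Big[\frac q6-\frac43(q+h)-\frac13(q-h)\Big]+\sum_i\Big[\frac{l_i}2-(l_i-h)\Big]=-\frac12\Big(9q+\sum_il_i\Big).
\end{equation}
All three vanish for any $h$.

\subsection{Dimensional reduction at large $\mu$}

Large chemical potentials do not obstruct the integration over the fermions. At one loop, the coefficient of an operator of $4$-dimensional mass dimension $D$ is given by the Hurwitz function $\zeta(D-3,\frac12-\frac{i\mu}{2\pi T})$; see the Appendix of Ref.~\cite{Gynther}. For $D\geq5$ its defining series gives
\begin{equation}
\Big|\zeta\Big(D-3,\frac12-\frac{i\mu}{2\pi T}\Big)\Big|\leq\zeta\Big(D-3,\frac12\Big).
\end{equation}
The higher dimensional operators are therefore suppressed uniformly in $\mu$. Growth with $\mu$ is confined to logarithms at $D=4$ and polynomials at $D\leq3$.

The nonstatic bosons acquire self-energies of the order of the squared Debye masses $m^2$ and $m'^2$ of $A_0^a$ and $B_0$. The condition for the reduction is thus
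\begin{equation}
m^2,\;m'^2\ll(2\pi T)^2,
\label{valid}
\end{equation}
as in dense QCD \cite{Ipp}. Parametrically, it allows $\mu\ll T/g$.

The restriction to small $\mu$ in Ref.~\cite{Gynther} comes from the next step, where $A_0^a$ and $B_0$ are integrated out. What must be small there is $h$. The static Higgs mode has the squared mass $M^2-h^2$, where $M^2=\Ord(g^2T^2)$ also for $\mu_i\sim\pi T$. If $|h|\gg gT$, the system is deep in the Higgs phase. Hence
\begin{equation}
h=\Ord(gT)\qquad\text{everywhere on the transition surface},
\end{equation}
even when the individual $\mu_i$ are large. We accordingly treat $h/m$ and $h/m'$ as quantities of order one.

\subsection{Integration over the superheavy modes}

We choose $h$ so that the term linear in $B_0$ vanishes. Its coefficient is proportional to the hypercharge density of the nonstatic modes. A Weyl fermion has the density $n(\mu)=\mu T^2/6+\mu^3/(6\pi^2)$, so the condition reads
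\begin{align}
0={}&3n(q)+6n(q+h)-3n(q-h)-\sum_i\big[n(l_i)+n(l_i-h)\big]+\frac{hT^2}3\nonumber\\
&-6\delta_q\,n(q)+2\delta_l\sum_in(l_i)+\Ord(g^3T^3).
\label{neutral}
\end{align}
The two-loop coefficients are
\begin{equation}
\delta_l=\frac{9g^2+15g'^2}{64\pi^2},\qquad
\delta_q=\frac{96g_s^2+30g_t^2+27g^2+29g'^2}{192\pi^2}.
\end{equation}
Except for the $g'^2$ terms, they are those of the coefficient $\kappa_1$ in Ref.~\cite{Gynther}. Gauge boson exchange multiplies the density of a fermion with Casimir $C$ by $1-3g^2C/(8\pi^2)$, and the $g'^2$ terms follow from $g^2C\to g'^2Y^2$.

The Debye masses are $m^2=g^2\chi$ and $m'^2=g'^2\chi'$. The susceptibilities $\chi$ and $\chi'$ are obtained by summing $dn/d\mu$ over the species (\ref{species}) with squared charges and adding the bosons:
\begin{align}
\chi&=\frac{11}6T^2+\frac1{4\pi^2}\Big[9q^2+\sum_il_i^2\Big],\nonumber\\
\chi'&=\frac{11}6T^2+\frac1{4\pi^2}\Big[q^2+8(q+h)^2+2(q-h)^2+\sum_i\big(l_i^2+2(l_i-h)^2\big)\Big].
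\label{chi}
\end{align}
Their relative errors are $\Ord(g^2)$. At fixed $\mu_i$, the first line of Eq.~(\ref{neutral}) has the derivative $2\chi'>0$ with respect to $h$, so $h$ is unique.

Write $S=\Phi^\dagger\Phi$, $u=g^2T/4$ and $u'=g'^2T/4$. The static modes are described by
\begin{align}
{\cal L}_1={}&\frac14G^a_{ij}G^a_{ij}+\frac14F_{ij}F_{ij}+|D_i\Phi|^2+\frac12(D_iA_0^a)^2+\frac12(\partial_iB_0)^2+U+\delta U,\nonumber\\
U={}&\frac12m^2A_0^aA_0^a+\frac12m'^2B_0^2+M^2S+\lambda_3S^2+\Phi^\dagger\big(\sqrt u\,A_0^a\tau^a+\sqrt{u'}B_0+ih\big)^2\Phi,\label{L1}\\
\delta U={}&\frac{ig_t^2q}{4\pi^2}\big(3\sqrt u\,A_0^a\,\Phi^\dagger\tau^a\Phi-5\sqrt{u'}B_0S\big).\nonumber
\end{align}
The term $\delta U$ contains the top quark vertices $\rho$ and $\rho'$ of Ref.~\cite{Gynther}. That reference also gives the mass correction $g_t^2\mu_B^2/(12\pi^2)$, to which the shift of $B_0$ in the $\rho'$ vertex adds $5g_t^2\mu_Bh/(12\pi^2)$. With $\mu_B=3q-h$ we get
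\begin{equation}
M^2=-\nu^2+cT^2+\frac{3g_t^2}{4\pi^2}\,q(q+h)+\Ord(g^4T^2),\qquad
c=\frac{3g^2+g'^2+4g_t^2+8\lambda}{16}.
\label{M2}
\end{equation}

The shift changes the scalar and gauge couplings only at order $g^5$, so we can take them from Refs.~\cite{Generic,Gynther}, with the $g'$ terms from Ref.~\cite{Brauner}. We choose the $\overline{\rm MS}$ scale $\mubar=\pi e^{-\gamma_E}T$, for which the usual thermal logarithms are $L_f=0$ and $L_b=-4\ln2$. Then
\begin{align}
\frac{\lambda_3}T={}&\lambda+\frac1{16\pi^2}\Big[\frac{2-3L_b}{16}(3g^4+2g^2g'^2+g'^4)+L_b\Big(\frac32(3g^2+g'^2)\lambda-12\lambda^2\Big)\nonumber\\
&\hspace{22mm}-3g_t^2(g_t^2-2\lambda){\cal A}(q)\Big],\nonumber\\
\frac{g_3^2}T={}&g^2+\frac{g^4}{16\pi^2}\Big[\frac{43}6L_b+\frac23+3{\cal A}(q)+\frac13\sum_i{\cal A}(l_i)\Big],
\label{hard}
\end{align}
where ${\cal A}(\mu)=2\,{\rm Re}\,\psi(\frac12+\frac{i\mu}{2\pi T})-2\psi(\frac12)$.

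We aim at the final self-coupling through order $g^3T$. For this reason Eq.~(\ref{L1}) omits the vertices $B_0^3$ and $B_0A_0^aA_0^a$, and the analogous ones with temporal gluons, whose coefficients are $\Ord(g^3T^{3/2})$. At tree level they first contribute to $S^3$. At one loop they move $h$ by $\Ord(g^3T)$ and the self-coupling by $\Ord(g^4T)$. The quartic adjoint vertices enter at no lower order.

\subsection{Tree level effective potential}

The action (\ref{L1}) is quadratic in $A_0^a$ and $B_0$, with a positive quadratic form and an imaginary linear term. Integrating over these fields therefore gives a real action, and no sign problem remains. For a constant $\Phi=(0,\sqrt S)^{\rm T}$, the saddle point of $U$ is
\begin{equation}
A_0^3=\frac{2\sqrt u\,wS}{m^2},\qquad B_0=-\frac{2\sqrt{u'}\,wS}{m'^2},\qquad
w\equiv\sqrt{u'}B_0-\sqrt uA_0^3+ih=\frac{ih}{1+2\alpha S},
\label{saddle}
\end{equation}
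where $\alpha=u/m^2+u'/m'^2=\frac T4(1/\chi+1/\chi')$. Substituting back,
\begin{equation}
V_0(S)=M^2S+\lambda_3S^2-\frac{h^2S}{1+2\alpha S}.
\label{V0}
\end{equation}
The condensates agree with those of Ref.~\cite{Gynther}, and a potential of the same form appears at fixed charges in Ref.~\cite{MTW}.

Two properties of this solution show that no other transition intervenes at this order. First, $V_0''=2\lambda_3+4\alpha h^2/(1+2\alpha S)^3$ is positive for $\lambda_3>0$, so there is no competing minimum at large $S$. Second, the static $W^\pm$ mass satisfies
\begin{equation}
m_W^2=2uS+4u(A_0^3)^2=2uS\Big[1-\frac{8uh^2S}{m^4(1+2\alpha S)^2}\Big]\geq2uS\Big(1-\frac{h^2}{m^2}\Big).
\label{W}
\end{equation}
Here we used $S/(1+2\alpha S)^2\leq1/(8\alpha)$ and $\alpha\geq u/m^2$. On the transition surface, $h^2\leq cT^2+3g_t^2q^2/(4\pi^2)$ at leading order. Since $\sum_il_i^2\geq27q^2$, we also have $m^2\geq g^2(11T^2/6+9q^2/\pi^2)$. The standard model has $c<11g^2/6$ and $g_t^2<12g^2$ at all the scales considered. Thus $h^2<m^2$, and there is no instability towards $W^\pm$ condensation near the transition.

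\subsection{Integration over the adjoint scalars}

Near the transition the fields $A_0^a$ and $B_0$ are heavy compared with $\Phi$. Integrating them out leaves
\begin{equation}
{\cal L}_2=\frac14G^a_{ij}G^a_{ij}+\frac14F_{ij}F_{ij}+|D_i\Phi|^2+\tilde m_3^2S+\tilde\lambda_3S^2.
\label{L2}
\end{equation}
Tree level exchange, with the cubic vertices of both $U$ and $\delta U$, gives the self-coupling $\Lambda=\lambda_3+\Delta$, where
\begin{equation}
\Delta=\frac T{2\chi}\Big(h+\frac{3g_t^2q}{8\pi^2}\Big)^2+\frac T{2\chi'}\Big(h-\frac{5g_t^2q}{8\pi^2}\Big)^2.
\label{Delta}
\end{equation}
For equal, small chemical potentials, Eq.~(\ref{neutral}) gives $h=4\mu/11$. We then recover $h^2=\frac{16}{121}\mu^2$ and $\Delta=\frac{96}{1331}\mu^2/T$, as in Ref.~\cite{Gynther}.

In our regime $\Delta$ is of the same order as $\lambda_3$, so the one-loop graphs with cubic vertices are also needed. Define
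\begin{equation}
\eps=\frac u{4\pi m},\quad \eps'=\frac{u'}{4\pi m'},\quad \sigma=\frac{uu'}{4\pi(m+m')},\quad
r=\frac{h^2}{m^2},\quad r'=\frac{h^2}{m'^2},\quad \bar r=\frac{h^2}{mm'}.
\label{defs}
\end{equation}
The calculation in Appendix \ref{app} gives
\begin{align}
\tilde m_3^2={}&M^2-h^2-\frac{3um+u'm'}{4\pi}+4h^2(3\eps+\eps')+\Ord(g^4T^2),\label{mt}\\
\tilde\lambda_3={}&\Lambda+\delta\lambda+\Ord(g^4T),\\
\delta\lambda={}&-\frac12(3u\eps+u'\eps')-2\sigma-8\Delta(3\eps+\eps')
+\frac{32}3\Lambda(3\eps r+\eps'r')+16\lambda_3(\eps r+\eps'r')\nonumber\\
&+4u\eps r(5+2r)-4u'\eps'r'(1-6r')-16\sigma\bar r\,\big[1-2(r+r'+\bar r)\big].
\label{dl}
\end{align}
Inside $\delta\lambda$ one may use the leading value $\Delta=2(ur+u'r')$. The cubic vertices do not affect the gauge coupling at one loop, and $\tilde g_3^2=g_3^2(1-2\eps/3)$ as in Ref.~\cite{Generic}. The first two terms of Eq.~(\ref{dl}) are the known result at $h=0$, and Eq.~(\ref{mt}) agrees with Ref.~\cite{Gynther}. The other terms of Eq.~(\ref{dl}) lie beyond the order kept there.

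The leading operators left out of ${\cal L}_2$ follow from Eq.~(\ref{V0}) and from the momentum dependence of the tree level exchange:
\begin{equation}
-4\alpha^2h^2S^3-\frac{2uh^2}{m^4}\big[D_i(\Phi^\dagger\tau^a\Phi)\big]^2-\frac{2u'h^2}{m'^4}(\partial_iS)^2.
\label{dim6}
\end{equation}
Relative to $\Delta S^2$ they are of size $2\alpha S$, $k^2/m^2$ and $k^2/m'^2$. At the transition $S\sim k\sim g^2T$, so all three ratios are $\Ord(g^2)$. They also decrease as the susceptibilities grow. The theory ${\cal L}_2$ is therefore valid through relative order $g$ on the whole transition surface, subject to Eq.~(\ref{valid}).

\section{The Phase Diagram}
\label{sec3}

The phase structure of ${\cal L}_2$ depends on
\begin{equation}
x=\frac{\tilde\lambda_3}{\tilde g_3^2},\qquad y=\frac{\tilde m_3^2(\tilde g_3^2)}{\tilde g_3^4},\qquad z=\frac{\tilde g_3'^2}{\tilde g_3^2}\approx\frac{g'^2}{g^2}.
\end{equation}
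We use the following published results. At small $x$, where perturbation theory applies, there is a first order transition at $y=y_c$. To leading order \cite{U1},
\begin{equation}
y_c=\frac{F^2}{128\pi^2x},\qquad
\ell\equiv\frac{\langle S\rangle_b-\langle S\rangle_s}{\tilde g_3^2}=\frac{F^2}{128\pi^2x^2},\qquad F=\frac{2+(1+z)^{3/2}}3,
\label{pert}
\end{equation}
where $b$ and $s$ denote the broken and symmetric phases. For $z=0$ the first order line ends at an Ising point, $x_*=0.0983(15)$, and there is a crossover beyond it \cite{ewphdg,univ}. The U(1) field strengthens the transition, by about the amount expected from perturbation theory. At $x=0.06444$ the lattice gives $\ell=0.471(8)$ for $z=0$ and $\ell=0.569(17)$ for $z=0.3$, while at large $x$ there is still a crossover \cite{U1}. We quote endpoint positions for $x_*=0.0983$. Rescaling $x_*$ by $F$, as a rough estimate of the U(1) effect, would give $0.11$--$0.13$ and enlarge the first order region.

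By Eq.~(\ref{mt}), the transition or crossover lies at
\begin{equation}
h^2=\frac{M^2-(3um+u'm')/(4\pi)}{1-4(3\eps+\eps')}+\Ord(g^4T^2).
\label{crit}
\end{equation}
The value of $y_c$ and the two-loop mass only affect the last term, because $y$ changes by order one when $h$ changes by $\Ord(g^3T)$. Equations (\ref{neutral}) and (\ref{crit}) define the transition surface in the $(T,\mu_i)$ space. On it,
\begin{equation}
x=x_0+x_{\rm ind}+x_{\rm loop}+\Ord(g^2),\qquad
x_0=\frac{\lambda_3}{g_3^2},\quad x_{\rm ind}=\frac\Delta{g^2T},\quad x_{\rm loop}=\frac{\delta\lambda+\frac23\eps\Lambda}{g^2T}.
\label{x}
\end{equation}
This determines the order of the transition for any flavor composition. We keep the $\Ord(g^2)$ terms of $x_0$, since they fix the renormalization scale and do not vanish with $\lambda$.

For the couplings we use the values of Ref.~\cite{HZ}, which correspond to $m_H=125.10(14)$ GeV and $m_t=172.4(7)$ GeV. They are listed in Table \ref{tab1}. At these temperatures $\nu^2$ is negligible.

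\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c||c|c|c|}\hline
$\mubar$/GeV & $T$/GeV & $g$ & $g'$ & $g_t$ & $\lambda$ & $c$ & $z$ & $x_0$ at $\mu_i=0$\\ \hline
$10^5$ & $5.7\cdot10^4$ & 0.6164 & 0.3722 & 0.7115 & 0.04993(239) & 0.2314 & 0.36 & 0.141(7)\\
$10^8$ & $5.7\cdot10^7$ & 0.5869 & 0.3888 & 0.5892 & 0.01525(408) & 0.1684 & 0.44 & 0.051(12)\\
$10^{12}$ & $5.7\cdot10^{11}$ & 0.5533 & 0.4148 & 0.4891 & $-0.00402(522)$ & 0.1259 & 0.56 & $-0.007(17)$\\ \hline
\end{tabular}
\caption{Running couplings from Tables 2, 5 and 6 of Ref.~\cite{HZ}, and quantities derived from them. The error of $x_0$ is that due to $\lambda$.}
\label{tab1}
\end{table}

We first locate the surface. Write $l_i=d_i-3q$, so that $\sum_id_i=0$, and let $R^2=\sum_id_i^2$. The $d_i$ are the deviations of the $\mu_i$ from their mean, so $R$ measures the flavor asymmetry. At order $g^0$ we may set $h=0$ in Eq.~(\ref{neutral}), which becomes
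\begin{equation}
q\,(4\pi^2T^2+3R^2+28q^2)=d_1d_2d_3.
\label{sheet}
\end{equation}
At a given high temperature the symmetric phase is a layer of thickness $\Ord(gT)$ around this sheet. Since $|d_1d_2d_3|\leq R^3/(3\sqrt6)$, the layer has $|q|\leq R/(9\sqrt6)+\Ord(gT)$. For $R\leq6\pi T$ the quark chemical potential is thus at most about $T$. The functions ${\cal A}$ in Eq.~(\ref{hard}) then change the values of $x_0$ in Table \ref{tab1} by about $0.01$ or less.

Next we bound $x$ from below, assuming $\lambda_3\geq0$. From $m+m'\geq2\sqrt{mm'}$ we have $2\sigma\leq\sqrt{uu'\eps\eps'}$, and hence $16\sigma\bar r\leq(\eps+\eps')\Delta$. Also $4u'\eps'r'\leq2\eps'\Delta$. Dropping the positive terms of Eq.~(\ref{dl}) gives
\begin{equation}
x_{\rm loop}\geq-(25\eps+11\eps')\,x_{\rm ind}-\frac18\Big(3\eps+z\eps'+2\sqrt{z\eps\eps'}\Big).
\end{equation}
Because $\chi,\chi'\geq11T^2/6$, we have $\eps\leq0.0096$, $\eps'\leq0.0062$ and $z\leq0.6$ between the electroweak scale and $10^{12}$ GeV. To the order considered, therefore,
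\begin{equation}
x\geq x_0+0.69\,x_{\rm ind}-0.006.
\label{bound}
\end{equation}
Chemical potentials cannot reduce $x$ appreciably below $x_0$. At the electroweak scale $x_0\approx0.3$, and the transition is a crossover for every flavor composition in our range. A first order transition needs $x_0\lesssim x_*$, which by Table \ref{tab1} means $T\gtrsim10^5$--$10^6$ GeV.

For equal chemical potentials, a high temperature is not enough. In this case $R=0$, and Eq.~(\ref{sheet}) forces all chemical potentials to be $\Ord(gT)$. For $T\gg\nu$ and $\lambda\geq0$, the leading order result is
\begin{equation}
x_{\rm ind}=\frac{6c}{11g^2}\geq\frac6{11}\Big(\frac{3+z}{16}+\frac{g_t^2}{4g^2}\Big)>0.21,
\end{equation}
where we used $z\geq0.3$ and $g_t^2/g^2\geq0.78$. The complete values, in Table \ref{tab2}, are all well above $x_*$. This extends the crossover found in Ref.~\cite{Gynther} to temperatures above $10^{11}$ GeV.

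Now let the flavor asymmetry be large. It suffices to consider the slice $q=0$, parametrized by
\begin{equation}
l_j=\sqrt{\frac23}\,R\cos\Big(\theta+\frac{2\pi j}3\Big),\qquad \mu_j=l_j+h,\qquad j=1,2,3.
\end{equation}
With $s=R^2/(2\pi T)^2$, Eqs.~(\ref{chi}) and (\ref{neutral}) become, to our accuracy,
\begin{gather}
\chi=\Big(\frac{11}6+s\Big)T^2,\qquad \chi'=\Big(\frac{11}6+3s\Big)T^2,\label{chis}\\
\sqrt{\frac23}\,(1-\delta_l)\,R^3\cos3\theta=h\,(14\pi^2T^2+3R^2).\label{theta}
\end{gather}
The radius $R$ sets the susceptibilities, and the angle $\theta$ independently sets $h$. For given $T$ and $R$ we obtain $h$ from Eq.~(\ref{crit}), $\theta$ from Eq.~(\ref{theta}), and $x$ from Eq.~(\ref{x}). For $R\geq4\pi T$ and $|h|\leq T/2$ one needs $|\cos3\theta|<0.2$, so a solution exists. The results are given in Table \ref{tab2}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
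$T$/GeV & chemical potentials & $|h|/T$ & $x_0$ & $x_{\rm ind}$ & $x_{\rm loop}$ & $x$\\ \hline
 & equal & 0.49 & 0.141 & 0.349 & $0.041$ & 0.53\\
$5.7\cdot10^4$ & $R=4\pi T$ & 0.46 & 0.140 & 0.067 & $-0.004$ & 0.203\\
 & $R=6\pi T$ & 0.44 & 0.140 & 0.032 & $-0.002$ & 0.169\\ \hline
 & equal & 0.42 & 0.051 & 0.273 & $-0.007$ & 0.32\\
$5.7\cdot10^7$ & $R=4\pi T$ & 0.38 & 0.051 & 0.051 & $-0.006$ & 0.096\\
 & $R=6\pi T$ & 0.36 & 0.050 & 0.024 & $-0.003$ & 0.071\\ \hline
 & equal & 0.35 & $-0.007$ & 0.224 & $-0.026$ & 0.19\\
$5.7\cdot10^{11}$ & $R=4\pi T$ & 0.32 & $-0.007$ & 0.041 & $-0.006$ & 0.027\\
 & $R=6\pi T$ & 0.30 & $-0.007$ & 0.018 & $-0.003$ & 0.008\\ \hline
\end{tabular}
\caption{The parameter $x$ on the transition surface at the physical Higgs mass. Equal chemical potentials correspond to $s=0$ in Eq.~(\ref{chis}). In the last row $x$ is so small that the operators (\ref{dim6}) matter in the broken phase; we use this row only to follow $x$ as a function of $T$.}
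\label{tab2}
\end{table}

Follow the transition surface at $R=6\pi T$ towards higher temperatures. The parameter $x$ is continuous along it and falls from $0.169$ to $0.008$. It passes $x_*$, by interpolation somewhat below $10^7$ GeV. It then passes the value $0.0644$, at which a first order transition has been observed on the lattice, and enters the perturbative domain of Eq.~(\ref{pert}). At each of these points, varying $\theta$ takes $y$ through $y_c$. \emph{The minimal standard model with its measured parameters therefore has a first order electroweak transition at large lepton flavor densities.}

The conclusion does not rest on a negative $\lambda$. Above $5.7\cdot10^7$ GeV this line has $x-x_0\leq0.021$, so $x=0.03$ is reached while $\lambda_3$ is still positive. Equation (\ref{pert}) gives a jump $v/T\approx(2g^2\ell)^{1/2}\approx1$ of the Higgs field there. Nor does the conclusion depend on the precise top mass. Raising $\lambda$ by three standard deviations still leaves $x\approx0.06$ in the last row of Table \ref{tab2}.

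As an explicit example take $T=5.7\cdot10^7$ GeV and $R=6\pi T$. In units of $T$,
\begin{gather}
m=1.932,\quad m'=2.088,\quad \eps=0.00355,\quad \eps'=0.00144,\nonumber\\
h^2=0.1287,\quad \lambda_3=0.01680,\quad \Delta=0.00817,\quad \delta\lambda=-0.00107.
\end{gather}
The transition lies at
\begin{equation}
(\mu_1,\mu_2,\mu_3)\approx(13.89,\,-12.76,\,-0.05)\,T,\qquad x=0.071(12),
\end{equation}
where the error is that due to $\lambda$. The expansion parameters are small: $m'^2/(2\pi T)^2=0.11$, $g^2T/(4\pi m)=0.014$, and $2\alpha S\approx0.01$ for $\ell\approx0.6$. Omitting all the $\Ord(g)$ corrections would give $x=0.082$. The neglected higher orders would have to be more than twice as large as these corrections, and of the opposite sign, to bring $x$ up to $x_*$.

The first order surface ends where $x=x_*$. If the $\Ord(g)$ corrections are dropped, $h^2=cT^2$, and this condition is a quadratic equation for $s$. The transition is then first order for $R>R_*(T)$, where
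\begin{equation}
\frac{R_*^2}{(2\pi T)^2}=\frac{11}{18\kappa}\Big(2-2\kappa+\sqrt{4-2\kappa+\kappa^2}\Big),\qquad
\kappa=\frac{11g^2}{3c}\,(x_*-x_0)>0.
\end{equation}
At $T=5.7\cdot10^7$ GeV this gives $R_*=4.6\,\pi T$. Table \ref{tab2} shows that the corrections lower it to just below $4\pi T$.

The transition is visible in the conserved densities. The light modes contribute $-T\langle S\rangle\,\partial\tilde m_3^2/\partial\mu_i$ to $n_{L_i}-n_B/3$, and $\partial\tilde m_3^2/\partial\mu_i=-2h\,\partial h/\partial\mu_i$ at leading order. Differentiating Eq.~(\ref{neutral}) then gives
\begin{equation}
\Big(n_{L_i}-\frac{n_B}3\Big)_b-\Big(n_{L_i}-\frac{n_B}3\Big)_s=\frac{2g^2T^2h\,\ell}{\chi'}\Big(\frac{2T^2}9+\frac{3l_i^2+q^2}{6\pi^2}\Big).
\end{equation}
All three densities jump in the direction set by the sign of $h$, including those whose own chemical potential has the opposite sign.

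\section{Discussion}
\label{sec4}

We have extended the electroweak phase diagram from small chemical potentials to three independent ones of several times $\pi T$. Equations (\ref{neutral}), (\ref{crit}) and (\ref{x}) give the position and the order of the transition at next-to-leading order. At $m_H=125$ GeV there is a crossover at electroweak temperatures and along the direction of equal chemical potentials. At high temperature and large flavor asymmetry there is a first order surface.

This changes the comparison with QCD made in Ref.~\cite{Gynther}. There the electroweak transition was first order only below a critical chemical potential, and only for a light Higgs boson. With the physical Higgs mass we find a crossover at small density, a critical endpoint, and a first order transition beyond it. This is the pattern conjectured for QCD, realized here in a theory where the reduction to three dimensions is controlled and removes the sign problem.

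The result has the same status as the phase diagram at zero density: it combines perturbative matching with the known solution of the $3$-dimensional theory. Three limitations should be noted. First, we know of no lattice value of $x_*$ at $z\approx0.4$--$0.5$. Together with the error of the top mass, this leaves the temperature of the endpoint uncertain by about an order of magnitude, but it does not affect the first order region at small $x$. Second, we have not treated the degenerate regime in which Eq.~(\ref{valid}) fails, nor the $W^\pm$ condensate deep in the Higgs phase. Third, if $\lambda$ turns negative at very large fields, our phases are those built on the long-lived electroweak vacuum, as is also the case at zero density.

Finally, these are statements about equilibrium, and we do not claim that the early universe passed through the first order region. At such temperatures the expansion is faster than the slowest Yukawa interactions, and generic flavor asymmetries trigger a chiral plasma instability \cite{Domcke}. A cosmological study would have to include the additional conserved charges and the Chern--Simons terms that they induce.

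\appendix

\section{One-loop matching at $h\sim m$}
\label{app}

We compute the one-loop effective action at the saddle point (\ref{saddle}). The matching coefficients are the contribution of loop momenta $k\sim m,m'$. This is obtained by expanding the integrand in $S$ and in the external momenta, and then integrating in dimensional regularization \cite{regions}. Near the transition $M^2-h^2=\Ord(g^3T^2)$. This mass, like $\delta U$, can be dropped inside the loop.

We work in Landau gauge. The spatial gauge fields then do not mix with the scalars in a constant background. Their contributions to the potential and to the Higgs two-point function are scaleless and vanish.

\subsection{Integrals}

With $\int_k=\int d^3k/(2\pi)^3$,
\begin{equation}
\int_k\frac1{k^2+m^2}=-\frac m{4\pi},\qquad
\int_k\frac1{k^2(k^2+m^2)}=\frac1{4\pi m},\qquad
\int_k\frac1{k^4(k^2+m^2)}=-\frac1{4\pi m^3}.
\end{equation}
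Let $N(k)=u/(k^2+m^2)+u'/(k^2+m'^2)$. Partial fractions give, in the notation of Eq.~(\ref{defs}),
\begin{align}
&\int_k\frac N{k^2}=\eps+\eps',\qquad h^2\!\int_k\frac N{k^4}=-(\eps r+\eps'r'),\qquad
\int_kN^2=\frac12(u\eps+u'\eps')+2\sigma,\nonumber\\
&h^2\!\int_k\frac{N^2}{k^2}=\frac12(u\eps r+u'\eps'r')+2\sigma\bar r,\label{ints}\\
&h^4\!\int_k\frac{N^2}{k^4}=-\frac32(u\eps r^2+u'\eps'r'^2)-2\sigma\bar r(r+r'+\bar r).\nonumber
\end{align}

\subsection{The potential}

Write $\Phi=(G_1+iG_2,\ \varphi+H+iG_3)^{\rm T}/\sqrt2$, with $S=\varphi^2/2$. The field $G_3$ has the squared mass $m_G^2=M^2+w^2+2\lambda_3S=V_0'(S)$. It does not mix with the other fields, and its contribution is scaleless.

The inverse propagator of $(H,A_0^3,B_0)$ is
\begin{equation}
\begin{pmatrix}k^2+m_G^2+4\lambda_3S & 2w\varphi\,\xi^{\rm T}\\ 2w\varphi\,\xi & {\rm diag}(k^2+m^2,\,k^2+m'^2)+2S\,\xi\xi^{\rm T}\end{pmatrix},
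\qquad \xi=\begin{pmatrix}-\sqrt u\\ \sqrt{u'}\end{pmatrix}.
\end{equation}
Its determinant is $(k^2+m^2)(k^2+m'^2)(1+2SN)(k^2+\Pi_H)$, with
\begin{equation}
\Pi_H=m_G^2+4\lambda_3S-\frac{8w^2SN}{1+2SN}.
\end{equation}
For each of the pairs $(G_a,A_0^a)$, $a=1,2$, the inverse propagator is
\begin{equation}
\begin{pmatrix}k^2+m_G^2+8u\beta^2S/\hat m^2 & \pm2\sqrt u\,\beta\varphi\\ \pm2\sqrt u\,\beta\varphi & k^2+\hat m^2\end{pmatrix},
\end{equation}
where $\hat m^2=m^2+2uS$ and $\beta=\sqrt{u'}B_0+ih=w\hat m^2/m^2$. Its determinant is $(k^2+\hat m^2)(k^2+\Pi_C)$, with
\begin{equation}
\Pi_C=m_G^2+\frac{8uw^2S\,\hat m^2}{m^4}\,\frac{k^2}{k^2+\hat m^2}.
\end{equation}
As a check, $\Pi_C$ vanishes at $k=0$ when $V_0'=0$, as Goldstone's theorem requires.

Up to a constant, the one-loop potential is
\begin{equation}
V_1=\frac12\int_k\ln(1+2SN)+\int_k\ln(k^2+\hat m^2)+\frac12\int_k\ln(k^2+\Pi_H)+\int_k\ln(k^2+\Pi_C).
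\end{equation}
We expand it to order $S^2$, using $m_G^2=2\Lambda S+\Ord(S^2)$, $w^2=-h^2(1-4\alpha S)+\Ord(S^2)$ and $2\alpha h^2=\Delta$. The first two terms give
\begin{equation}
-\frac{3um+u'm'}{4\pi}\,S-\Big[\frac12(3u\eps+u'\eps')+2\sigma\Big]S^2.
\label{p1}
\end{equation}
In the other two we replace $\ln(k^2+\Pi)$ by $\Pi/k^2-\Pi^2/(2k^4)$ and drop scaleless integrals. The neutral term is
\begin{align}
&4h^2S\int_k\frac N{k^2}-h^2S^2\int_k\Big[\frac{16\alpha N+8N^2}{k^2}+\frac{8(\Lambda+2\lambda_3)N+16h^2N^2}{k^4}\Big]\nonumber\\
&\quad=4h^2(\eps+\eps')S+\Big[-8\Delta(\eps+\eps')+8(\Lambda+2\lambda_3)(\eps r+\eps'r')-4u\eps r(1-6r)\nonumber\\
&\hspace{38mm}-4u'\eps'r'(1-6r')-16\sigma\bar r\big(1-2(r+r'+\bar r)\big)\Big]S^2.
\label{p2}
\end{align}
The charged term is
\begin{align}
&8h^2\eps S\Big(1-4\alpha S+\frac{3uS}{m^2}\Big)-\frac{S^2}2\int_k\Big(\frac{2\Lambda}{k^2}-\frac{8ur}{k^2+m^2}\Big)^2\nonumber\\
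&\quad=8h^2\eps S+\big[-16\Delta\eps+24u\eps r+16\Lambda\eps r-16u\eps r^2\big]S^2.
\label{p3}
\end{align}
The terms linear in $S$ in Eqs.~(\ref{p1})--(\ref{p3}) add up to the one-loop part of Eq.~(\ref{mt}).

\subsection{Field renormalization}

The momentum dependence of the Higgs self-energy comes from the bubble with one adjoint scalar and one Higgs line. Its vertices are $2ih\sqrt u\,\tau^a$ or $2ih\sqrt{u'}$, and it equals
\begin{equation}
\frac{h^2}{\pi p}\Big(3u\arctan\frac pm+u'\arctan\frac p{m'}\Big)=4h^2(3\eps+\eps')-\frac43(3\eps r+\eps'r')\,p^2+\dots
\end{equation}
The constant reproduces the $h^2S$ terms of the potential. The $p^2$ term multiplies the kinetic operator by $Z=1-\frac43(3\eps r+\eps'r')$. Normalizing $\Phi$ divides the self-coupling by $Z^2$, which adds $\frac83\Lambda(3\eps r+\eps'r')$ to it. Together with the $S^2$ terms of Eqs.~(\ref{p1})--(\ref{p3}), this gives Eq.~(\ref{dl}).

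\begin{thebibliography}{99}

\bibitem{Generic} K.~Kajantie, M.~Laine, K.~Rummukainen and M.~Shaposhnikov, Nucl.\ Phys.\ B {\bf 458} (1996) 90 [hep-ph/9508379].

\bibitem{ewphdg} K.~Kajantie, M.~Laine, K.~Rummukainen and M.~Shaposhnikov, Nucl.\ Phys.\ B {\bf 466} (1996) 189 [hep-lat/9510020]; Phys.\ Rev.\ Lett.\ {\bf 77} (1996) 2887 [hep-ph/9605288].

\bibitem{U1} K.~Kajantie, M.~Laine, K.~Rummukainen and M.~Shaposhnikov, Nucl.\ Phys.\ B {\bf 493} (1997) 413 [hep-lat/9612006], in particular Eq.~(5.1) and Table 3.

\bibitem{univ} K.~Rummukainen, M.~Tsypin, K.~Kajantie, M.~Laine and M.~Shaposhnikov, Nucl.\ Phys.\ B {\bf 532} (1998) 283 [hep-lat/9805013].

\bibitem{DR} M.~D'Onofrio and K.~Rummukainen, Phys.\ Rev.\ D {\bf 93} (2016) 025003 [arXiv:1508.07161].

\bibitem{Linde} A.~D.~Linde, Phys.\ Rev.\ D {\bf 14} (1976) 3345; Phys.\ Lett.\ B {\bf 86} (1979) 39.

\bibitem{Kapusta} J.~I.~Kapusta, Phys.\ Rev.\ D {\bf 42} (1990) 919.

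\bibitem{BRS} B.~Bajc, A.~Riotto and G.~Senjanovi\'c, Phys.\ Rev.\ Lett.\ {\bf 81} (1998) 1355 [hep-ph/9710415]; G.~Barenboim and W.-I.~Park, arXiv:1703.08258.

\bibitem{Gynther} A.~Gynther, Phys.\ Rev.\ D {\bf 68} (2003) 016001 [hep-ph/0303019]; see also hep-ph/0609226.

\bibitem{Benso} C.~Benso, D.~B\"odeker, K.~Kamada, K.~Mukaida, L.~Sagunski, P.~Schicho and K.~Schmitz, arXiv:2609.07467.

\bibitem{MTW} K.~Mukaida, T.~Tsuji and H.~Watanabe, arXiv:2612.07872.

\bibitem{HW} K.~Harigaya and I.~R.~Wang, arXiv:2210.16207.

\bibitem{KS} S.~Y.~Khlebnikov and M.~E.~Shaposhnikov, Phys.\ Lett.\ B {\bf 387} (1996) 817 [hep-ph/9607386].

\bibitem{Redlich} A.~N.~Redlich and L.~C.~R.~Wijewardhana, Phys.\ Rev.\ Lett.\ {\bf 54} (1985) 970.

\bibitem{Ipp} A.~Ipp, K.~Kajantie, A.~Rebhan and A.~Vuorinen, Phys.\ Rev.\ D {\bf 74} (2006) 045016 [hep-ph/0604060].

\bibitem{Brauner} T.~Brauner, T.~V.~I.~Tenkanen, A.~Tranberg, A.~Vuorinen and D.~J.~Weir, JHEP {\bf 03} (2017) 007 [arXiv:1609.06230], with the singlet decoupled.

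\bibitem{HZ} G.-y.~Huang and S.~Zhou, Phys.\ Rev.\ D {\bf 103} (2021) 016010 [arXiv:2009.04851].

\bibitem{Domcke} V.~Domcke, K.~Kamada, K.~Mukaida, K.~Schmitz and M.~Yamada, arXiv:2208.03237.

\bibitem{regions} M.~Beneke and V.~A.~Smirnov, Nucl.\ Phys.\ B {\bf 522} (1998) 321 [hep-ph/9711391].

\end{thebibliography}
\end{document}
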